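# Fast collisional $\sqrt{\mathrm{SWAP}}$ gate at a magic collision energy in an optical superlattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two fermionic atoms in an optical superlattice can be entangled by a single fast collision. The best reported gate of this kind has a fidelity of 99.3%, which improves only slowly with the lattice depth $V$. We show that the energy dependence of the collision phase forces an infidelity of at least order $V^{-1/2}$, and that transverse confinement can remove this error. In a harmonic waveguide there is exactly one point below the transverse threshold at which a collision produces a $\sqrt{\mathrm{SWAP}}$ with a stationary phase. It lies at a kinetic energy of $0.397\,\hbar\omega_\perp$ per atom and a scattering length of $-1.32\,a_\perp$. Combining this collision with a three-step quench of the lattice depths gives a three-dimensional gate with infidelity $O(V^{-1})$. Under the same depth limits, its duration is 19% shorter than that of the earlier gate and within 10% of a speed limit that we derive. Repeated collisions reduce the infidelity below any power of $V$ in a time of order $V^{-1/2}$. All results are analytic and hold asymptotically for deep lattices.

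## I. Introduction

A processor built from fermionic atoms obeys the same exchange statistics as the electrons it is meant to simulate. Optical lattices supply large registers of such atoms, and contact interactions supply the entangling operation. Collisional gates in superlattices have reached a fidelity of 99.75%, at a duration of about a millisecond [1]. Geometrically protected exchange gates have also been demonstrated [2], and tunneling-based gates have been optimized numerically [3,4].

A faster route is to let the atoms fly through each other. Bose and Korepin observed that one-dimensional contact scattering is an entangling gate [5], and Banchi *et al.* evaluated the error caused by the momentum spread [6]. Related errors arise for quantum walkers with extended interactions [7]. Nemirovsky and Sagi designed a collision gate for tweezers and found that its boundary condition is met exactly only by infinitely wide wave packets [8]. Weill, Nemirovsky and Sagi (WNS) transferred the scheme to the superlattice

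$$V(x,\tau)=V_S(\tau)\cos^2\frac{\pi x}{a_x}+V_L(\tau)\sin^2\frac{\pi x}{2a_x}. \tag{1}$$

Their one-dimensional simulation gives 99.3% in $21.2\,\mu$s. A long lattice five times deeper gives only 99.41% [9].

Here we identify the error that limits this gate and remove it. A one-dimensional delta potential necessarily gives different phases to the fast and slow parts of a wave packet. In a real waveguide, virtual transverse excitations make the coupling depend on energy [10–12]. For attractive interactions the two effects can cancel. The waveguide scattering amplitude is known; what is new is this cancellation, the gate built on it, and the bounds that accompany it.

Section II defines the model. Section III locates the magic collision and derives the error of any single-collision gate. Section IV constructs a fast SWAP, and Sec. V combines the two into our main result and derives the speed limit. Sections VI and VII treat depth variations and repeated collisions. Section VIII discusses the limits of the analysis.

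## II. Fast collisional gate in a superlattice

Two atoms of mass $m$ move in the potential (1) and in a transverse harmonic trap of frequency $\omega_\perp$. They interact through the zero-range $s$-wave pseudopotential with a constant scattering length $a_s$. We write $a_\perp=\sqrt{2\hbar/m\omega_\perp}$. The WNS model is the limit $\omega_\perp\to\infty$, where the interaction becomes $\gamma\,\delta(x_1-x_2)$. We treat both models.

Let $V$ be the largest available $V_L$, and let $E_r=\pi^2\hbar^2/2ma_x^2$. We use the coordinate $\theta=\pi x/a_x$, the energy unit $V/2$, and the time $t=\omega_L\tau$ with $\omega_L=\sqrt{VE_r}/\hbar$. A single atom then obeys

$$i\lambda\,\partial_t\psi=\Big[-\frac{\lambda^2}{2}\partial_\theta^2+W\Big]\psi,\qquad W=\ell(t)(1-\cos\theta)+2s(t)\cos^2\theta, \tag{2}$$

where $\ell=V_L/V$, $s=V_S/V$ and $\lambda=2\sqrt{E_r/V}$. The deep-lattice limit is $\lambda\to0$ at fixed $\hbar\omega_\perp/V$ and $a_s/a_\perp$, or at fixed $\gamma/\sqrt V$ in one dimension.

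WNS use $V=35E_r$, for which $\lambda=0.34$ and $\omega_L^{-1}=4.22\,\mu$s. Their gate therefore lasts $5.03$ in our units, and their deeper version lasts $4.88$. We adopt their depth limits and their idle short-lattice depth:

$$0\le\ell\le1,\qquad 0\le s\le s_1=50/35,\qquad s_0=41.35/35. \tag{3}$$

### A. Gate fidelity

Let $w_L$ and $w_R$ be the ground states of the two isolated idle wells, with Dirichlet conditions at the barrier tops. They include the transverse ground state. The singlet and triplet start in the spatial states $(w_Lw_R\pm w_Rw_L)/\sqrt2$, and only the singlet interacts.

Restrict the two final wave functions to $x_1>x_2$ and multiply them by $\sqrt2$. This gives unit vectors $g_S$ and $g_T$. With $g=w_Rw_L$, the operation projected onto the computational subspace is

$$M=\langle g|g_S\rangle P_S-\langle g|g_T\rangle P_T,$$

where $P_S$ and $P_T$ are the spin projectors. The target is $U=P_T-S_{\rm id}P_S$ with $S_{\rm id}=\pm i$. Both signs give a maximally entangling square root of SWAP, and both are admitted in Refs. [8,9]. The fidelity, including leakage, is

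$$F=\tfrac1{16}|\mathrm{Tr}\,U^\dagger M|^2=\tfrac1{16}\big|\langle g|3g_T+S_{\rm id}^*g_S\rangle\big|^2. \tag{4}$$

The average fidelity quoted by WNS is $(4F+1)/5$.

For unit vectors, $\|3u+u'\|^2=16-3\|u-u'\|^2$. The Cauchy–Schwarz inequality therefore gives

$$1-F\ \ge\ \mathcal E\equiv\tfrac3{16}\|g_S-S_{\rm id}\,g_T\|^2. \tag{5}$$

We call $\mathcal E$ the collision error. It is the infidelity of the spin gate when the motion is traced out.

### B. Wave packets

We use the standard semiclassical expansion [13]. Let $q(t)$ solve $\ddot q=-W'(q)$, and put $\xi=(\theta-q)/\sqrt\lambda$. After removing the classical action and momentum from the phase, Eq. (2) becomes

$$i\partial_t\phi=\Big[-\tfrac12\partial_\xi^2+\tfrac12W''(q)\xi^2+\tfrac{\sqrt\lambda}{6}W'''(q)\xi^3+\dots\Big]\phi. \tag{6}$$

Each term of the Dyson series in $\sqrt\lambda$ is a polynomial times a Gaussian. We call such functions *packets*. The idle orbitals have expansions of the same form [14].

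All error estimates below rest on Duhamel's inequality. If a trial state in the domain of $H$ satisfies $(i\lambda\partial_t-H)\Psi=\mathcal R$, its norm error grows by at most $\lambda^{-1}\int\|\mathcal R\|\,dt$. In particular, truncating the series after order $\lambda^{n/2}$ leaves an error $O(\lambda^{(n+1)/2})$. This estimate is uniform for bounded controls and bounded times.

Let $\Omega_0$ be the idle trap frequency and $b$ the annihilation operator of the idle well. In the interaction picture of the quadratic part of Eq. (6),

$$\xi(t)=\frac{Zb^\dagger+Z^*b}{\sqrt{2\Omega_0}},\qquad \ddot Z+W''(q)Z=0, \tag{7}$$

with $|Z|=1$ and $\dot Z/Z=i\Omega_0$ at the start of the pulse.

We call a pulse *single-pass* if the classical atom, starting at rest in the left well, crosses $\theta=0$ exactly once with a speed $v>0$. We put the crossing at $t=0$. The gate of WNS is of this type.

## III. The magic collision

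### A. Scattering in the waveguide

Let $X=(\theta_1+\theta_2)/\sqrt2$ and $r=(\theta_1-\theta_2)/\sqrt2$, and let $p$ be the momentum conjugate to $r$. Let $\varepsilon\propto p^2$ be the relative kinetic energy divided by $2\hbar\omega_\perp$. In a symmetric collision, $\varepsilon$ is the kinetic energy per atom in units of $\hbar\omega_\perp$.

We work below the transverse threshold, $0<\varepsilon<1$. Without an axial potential, the even scattering states are [10,11]

$$\Psi_p=\Phi_0\big[e^{-ip|r|/\lambda}+S(p)\,e^{ip|r|/\lambda}\big]+D_p(r/\lambda), \tag{8}$$

$$S=e^{i\varphi}=\frac{y+i}{y-i},\qquad y=-\sqrt\varepsilon\,\Big[\frac{a_\perp}{a_s}+\zeta\big(\tfrac12,1-\varepsilon\big)\Big]. \tag{9}$$

Here $\zeta$ is the Hurwitz function and $\Phi_n$ are the axially symmetric transverse modes. The closed channels contribute

$$D_p(z)=(S-1)\sum_{n\ge1}\frac{p}{i\kappa_n}\Phi_ne^{-\kappa_n|z|},\qquad \kappa_n=p\sqrt{n/\varepsilon-1}.$$

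The squared norms of the terms fall as $n^{-3/2}$. Hence $D_p$, its $p$ derivatives and their products with powers of $z$ are square integrable. For the delta potential, $D_p=0$ and $y=-\hbar v_{\rm rel}/\gamma$.

A $\sqrt{\mathrm{SWAP}}$ requires $S=\pm i$, that is, $y=\pm1$. Differentiating Eq. (9) gives

$$p\,\frac{dy}{dp}=y-Q(\varepsilon),\qquad Q(\varepsilon)=\varepsilon^{3/2}\zeta\big(\tfrac32,1-\varepsilon\big).$$

Since $\varphi=2\,\mathrm{arccot}\,y$, the slope of the phase at $y=\pm1$ is

$$\varphi_1\equiv p\,\frac{d\varphi}{dp}=Q(\varepsilon)-y. \tag{10}$$

This slope is proportional to the Wigner time delay of the singlet.

For the delta potential, $Q=0$ and $|\varphi_1|=1$. In the waveguide, $Q$ increases strictly from $0$ to $\infty$. On the repulsive branch $y=-1$, confinement therefore makes the slope larger. On the attractive branch $y=1$, the slope vanishes at exactly one energy, the root of $Q=1$:

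$$\varepsilon_*=0.3970,\qquad \frac{a_\perp}{a_s}=-\varepsilon_*^{-1/2}-\zeta\big(\tfrac12,1-\varepsilon_*\big)=-0.7577. \tag{11}$$

We call this the magic point. The numbers follow from $\zeta(\sigma,0.603)=-0.8294$, $3.998$ and $4.061$ for $\sigma=\tfrac12,\tfrac32,\tfrac52$.

Let $\delta=p/p_0-1$, where $p_0$ is the central momentum. At the magic point, one more differentiation gives

$$\varphi=\frac\pi2+\beta\delta^2+O(\delta^3),\qquad \beta=\tfrac32\Big[1+\varepsilon_*^{5/2}\zeta\big(\tfrac52,1-\varepsilon_*\big)\Big]=2.105. \tag{12}$$

### B. Collision in the presence of the lattice

For a single-pass pulse, $p_0=\sqrt2\,v$. By Eq. (7), the variance of $\delta$ at the collision is, to leading order,

$$\sigma^2=\frac{\lambda|\dot Z(0)|^2}{4\Omega_0v^2}. \tag{13}$$

The Wronskian gives $|Z\dot Z|\ge\Omega_0$, and $Z$ is bounded. Thus $\sigma^2$ is of exact order $\lambda$.

**Result 1.** *Consider any single-pass pulse with $S(p_0)\to S_{\rm id}$ as $\lambda\to0$. Away from the magic point, and in particular for the delta potential,*

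$$1-F\ge\mathcal E\ge\tfrac3{16}\,\varphi_1^2\sigma^2\,[1+o(1)], \tag{14}$$

*which is of order $V^{-1/2}$. At the magic point, $g_S=ig_T+O(\lambda)$. After an $O(\lambda)$ adjustment of $a_\perp/a_s$,*

$$\mathcal E=\tfrac38\,\beta^2\sigma^4\,[1+o(1)]. \tag{15}$$

*Proof.* Let $f(X,r,t)$ be the product of the two noninteracting packets, expanded through order $\lambda$. Its norm error is $O(\lambda^{3/2})$. Put $w=\lambda^{9/20}$.

For $|t|\ge w$, the distance between the packets exceeds their width by a factor of at least order $\lambda^{-1/20}$. Cutting them off near $r=0$ then costs $O(\lambda^\infty)$, meaning less than any power of $\lambda$. The cut-off states do not feel the interaction.

For $|t|\le w$, the classical position is $O(w)$ and the classical speed is $v+O(w^2)$. Therefore

$$\|X^jr^k\delta^nf\|=O(w^{j+k}\lambda^{n/2}). \tag{16}$$

*Trial state.* Choose a smooth cutoff $\chi(p)$ that equals 1 near $p_0$ and is supported below the threshold. Let $\hat f$ be the Fourier transform of $f$ in $r$, with kernel $e^{-ipr/\lambda}$. Define

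$$\mathcal Wf=(2\pi\lambda)^{-1/2}\int\chi(p)\,\hat f(X,p)\,\Psi_p\,dp.$$

This state satisfies the contact boundary condition. By Eq. (8), its open-channel part is

$$\Phi_0\big[(\chi f)(X,-|r|)+(\chi Sf)(X,|r|)\big],$$

where $\chi$ and $S$ act as functions of the momentum operator. Its closed-channel part has norm at most $C\|f\|$, because $\|D_p(r/\lambda)\|=O(\sqrt\lambda)$ and $\chi$ has compact support. Hence $\mathcal W$ is bounded uniformly in $\lambda$.

The multipliers are smooth, so their kernels decay rapidly at distances beyond $\lambda$. Up to $O(\lambda^\infty)$, it follows that $\mathcal Wf$ is the symmetrization of $f$ at $t=-w$ and the symmetrization of $Sf$ at $t=w$.

*Residual.* Without an axial potential, $\mathcal W$ maps free solutions to exact interacting solutions. Apart from the truncation error of $f$, the residual is therefore the commutator of $\mathcal W$ with

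$$W(\theta_1)+W(\theta_2)=2W(0)+\tfrac12W''(0)(X^2+r^2)+R,\qquad |R|\le C(X^2+r^2)^2.$$

The constant and $X^2$ commute with $\mathcal W$. Both $R\mathcal Wf$ and $\mathcal WRf$ are $O(w^4)$. This follows from Eq. (16), since commuting $r$ past a multiplier gains a factor $\lambda$, and $r=\lambda z$ in the closed channels.

For the remaining term, two integrations by parts give

$$[r^2,\mathcal W]f=(2\pi\lambda)^{-1/2}\int\hat f\,(r^2+\lambda^2\partial_p^2)(\chi\Psi_p)\,dp.$$

Derivatives of $\chi$ contribute $O(\lambda^\infty)$. The operator $r^2+\lambda^2\partial_p^2$ acts on the three parts of Eq. (8) as follows:

- It annihilates the incoming wave.
- It turns the outgoing wave into $(2i\lambda|r|S'+\lambda^2S'')e^{ip|r|/\lambda}$.
- It turns $D_p$ into $\lambda^2(z^2+\partial_p^2)D_p$.

By Eq. (16), $\|[r^2,\mathcal W]f\|$ is $O(\lambda w)$ in general. It is $O(\lambda^{3/2}w)$ when $S'(p_0)=O(\lambda)$.

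Duhamel's inequality multiplies these residuals by $2w/\lambda$. The term $R$ contributes $O(w^5/\lambda)=O(\lambda^{5/4})$. The commutator contributes $O(\lambda^{9/10})$ in general and $O(\lambda^{7/5})$ when $S'(p_0)=O(\lambda)$.

*After the collision.* Replace $S$ by its quadratic Taylor polynomial in $\delta$, at a cost of $O(\lambda^{3/2})$. The result is again a packet, so it evolves without interaction for $t\ge w$. The triplet follows the same noninteracting evolution starting from $f(w)$. Unitarity now gives

$$\|g_S-S_{\rm id}\,g_T\|=\|(S-S_{\rm id})f(w)\|+\begin{cases}O(\lambda^{9/10})&\text{in general},\\ O(\lambda^{5/4})&\text{if }S'(p_0)=O(\lambda).\end{cases} \tag{17}$$

In the state $f(w)$, the variable $\delta$ is Gaussian to leading order, with variance $\sigma^2[1+o(1)]$ and mean $o(\sqrt\lambda)$. The norm on the right of Eq. (17) is at least the standard deviation of $S$, which is $|\varphi_1|\sigma[1+o(1)]$. Together with Eq. (5), this proves Eq. (14).

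At the magic point, Eq. (12) makes the same norm $O(\lambda)$. Shifting $a_\perp/a_s$ by $-\beta\sigma^2/\sqrt{\varepsilon_*}$ changes the phase error to $\beta(\delta^2-\sigma^2)$ at leading order. Its mean square is $2\beta^2\sigma^4$, which proves Eq. (15). ∎

If $S(p_0)$ does not approach $S_{\rm id}$, Eq. (17) shows that the infidelity does not tend to zero at all.

### C. Comparison with the published simulation

The data of Ref. [9] provide a check of Eq. (14). Their idle orbital has an rms width of $0.279$ in $\theta$. It widens by the reported factor $e^{0.688}$ to $0.555$ at the collision. Their optimal coupling, through $\gamma=\hbar v_{\rm rel}$, corresponds to a wave number of $3.34\,\pi/a_x$.

For a minimum-uncertainty packet, these values give $\sigma=(2\sqrt2\times0.555\times3.34)^{-1}=0.19$. The leading term of Eq. (14) is then $6.8\times10^{-3}$, while their gate matrix gives $1-F=8.8\times10^{-3}$. At leading order, the slope of the collision phase accounts for about three quarters of the reported error.

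## IV. Fast SWAP using a three-step quench

To benefit from Eq. (15), the transport error must also be $O(\lambda^2)$. The cubic term of Eq. (6) generally produces an error of order $\lambda$, so it must be canceled.

We idle at $(\ell,s)=(0,s_0)$, with the atoms at $\theta=\pm\pi/2$. This places them 2% farther apart than in Ref. [9]. The pulse has three steps:

1. Hold $(\ell,s)=(0,s_1)$ for a time $t_1$. The atoms stay at rest and their packets are focused.
2. Hold $(\ell,s)=(1,\rho/2)$ for half a classical period. The atoms exchange places.
3. Repeat step 1.

In steps 1 and 3, $W'''(q)=0$. For the same reason, the idle orbital is Gaussian up to $O(\lambda)$.

### A. Conditions for recapture

The Gaussian is recaptured if $\dot Z/Z=i\Omega_0$ at the end of the pulse. By Eqs. (6) and (7), the correction of order $\sqrt\lambda$ is

$$-\frac{i\sqrt\lambda}{6(2\Omega_0)^{3/2}}\big(J_3\,b^{\dagger3}+3J_1\,b^\dagger\big)|0\rangle, \tag{18}$$

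$$J_3=\int W'''Z^3\,dt,\qquad J_1=\int W'''|Z|^2Z\,dt.$$

Write $\Omega_j=2\sqrt{s_j}$, so that $\Omega_0^2=4.726$ and $\Omega_1^2=5.714$. After step 1, $Z=\cos\Omega_1t_1+i(\Omega_0/\Omega_1)\sin\Omega_1t_1$ up to a phase. Hence $\dot Z/Z=z\equiv-c+i\Omega$, with

$$c=\frac{(\Omega_1^2-\Omega_0^2)\sin2\Omega_1t_1}{2\Omega_1|Z|^2},\qquad \Omega=\frac{\Omega_0}{|Z|^2}\ge\Omega_0. \tag{19}$$

In step 2 the potential is $W=1-\cos\theta+\rho\cos^2\theta$. At $\theta=\pi/2$ it has $W=W'=1$ and $W''=2\rho$. Let $T(E)$ be the half period at energy $E$. Let $T_0,T_1,T_2$ be its value and first two derivatives at $E=1$.

Consider classical initial data $\theta=\pi/2+\alpha$, $\dot\theta=z\alpha$. Expand the solution as $q+Z\alpha+Y\alpha^2/2$, where $Z$ is rescaled to start at 1. Then $\ddot Y+W''Y=-W'''Z^2$, so

$$\frac{d}{dt}(Y\dot Z-Z\dot Y)=W'''Z^3. \tag{20}$$

The potential is even, so every orbit satisfies $\theta(t+T(E))=-\theta(t)$. Evolving for the time $T_0$ thus equals a reflection combined with evolution for the short time $\Delta=T_0-T(E)$. To second order in $\alpha$,

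$$E-1=\alpha+\tfrac12(2\rho+z^2)\alpha^2,\qquad \Delta=-T_1(E-1)-\tfrac12T_2(E-1)^2,$$

$$-\theta(T_0)=\frac\pi2+\alpha+z\alpha\Delta-\frac{\Delta^2}2,\qquad -\dot\theta(T_0)=z\alpha-(1+2\rho\alpha)\Delta.$$

At the end of step 2, therefore,

$$Z=-1,\quad \dot Z=-(z+T_1),\quad Y=T_1(2z+T_1),\quad \dot Y=-(6\rho T_1+T_1z^2+T_2).$$

If $T_1=2c$, then $\dot Z/Z=c+i\Omega$. This is the time reverse of the state after step 1, so step 3 restores $\dot Z/Z=i\Omega_0$. Equation (20) then shows that $J_3$ is proportional to

$$G=T_1\big(3\Omega^2-6\rho-\tfrac14T_1^2\big)-T_2. \tag{21}$$

We must solve $T_1=2c$ and $G=0$ for $t_1$ and $\rho$.

### B. Solution of the conditions

The half period is $T(E)=\sqrt2\int(E-W)^{-1/2}d\theta$, taken from $0$ to the turning point. We write it as a contour integral around the turning point, differentiate in $E$, and expand in $\rho$. This gives

$$T_j=\sqrt2\,(-1)^j\sum_{n\ge0}\frac{(\frac12)_{n+j}}{n!}\,I\big(n-j-\tfrac12\big)\,\rho^n,\qquad I(\nu)=\frac{\sqrt\pi\,\Gamma(\frac{\nu+1}2)}{2\,\Gamma(\frac\nu2+1)}.$$

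Here $(\cdot)_n$ is the rising factorial, and $I(\nu)$ is the analytic continuation of $\int_0^{\pi/2}\cos^\nu\theta\,d\theta$. Explicitly,

$$\begin{aligned}T_0&=3.7081+0.8472\rho+0.4635\rho^2+0.3177\rho^3+\dots,\\ T_1&=0.8472-2.7811\rho-1.5885\rho^2-1.3519\rho^3-\dots,\\ T_2&=0.9270-3.1770\rho+12.167\rho^2+8.340\rho^3+8.365\rho^4+\dots\end{aligned}$$

In each series the omitted terms have the sign of the last term shown. For $\rho\le0.26$, each omitted term is less than $0.35$ times its predecessor in magnitude. On $0\le\rho\le0.26$ we therefore have:

- $T_0<3.97$.
- $T_1$ decreases strictly from $0.847$ to a negative value.
- $T_2>0$, since its quadratic part has no real zero.
- $T_2<1.13$, since $T_2$ is convex and this bound holds at both endpoints.

For $0\le t_1\le0.05$, Eq. (19) gives $0\le c<0.05$. The condition $T_1=2c$ then defines a continuous function $\rho(t_1)$ in this interval. At $t_1=0$ we have $G=-T_2<0$. At $t_1=0.05$ we have $c>0.048$, and so

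$$G>0.096\,(14.17-1.56-0.01)-1.13>0.$$

By continuity, a solution exists with $t_1<0.05$. Solving the two equations gives $\rho\approx0.236$ and $t_1\approx0.040$.

It remains to cancel $J_1$. The pulse is symmetric about the collision, and the recapture condition holds. We can therefore choose the phase of $Z$ so that $Z(-t)=Z(t)^*$. Since $W'''(q(t))$ is odd in $t$, both $J_1$ and $\dot Z(0)\neq0$ are purely imaginary.

Now lengthen step 2 by $\lambda t_2$. Up to a global phase and terms of order $\lambda$, this adds

$$-i\sqrt\lambda\;t_2\,v\,\dot Z(0)\,(2\Omega_0)^{-1/2}\,b^\dagger|0\rangle$$

to Eq. (18). The real choice $t_2=-J_1/[4\Omega_0v\dot Z(0)]$ cancels the $b^\dagger$ term.

The whole correction of order $\sqrt\lambda$ now vanishes. The pulse exchanges $w_L$ and $w_R$, up to a common phase and a norm error $O(\lambda)$.

## V. Fast $\sqrt{\mathrm{SWAP}}$ gate

At the center of the well, each atom has kinetic energy $(1-\rho)V/2$. The magic point is reached by setting

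$$\hbar\omega_\perp=\frac{(1-\rho)V}{2\varepsilon_*}\approx0.96\,V,\qquad a_s=-1.32\,a_\perp. \tag{22}$$

Both parameters remain constant throughout the gate.

**Result 2.** *The three-step quench with the parameters (22) obeys the limits (3). For sufficiently small $\lambda$, it implements a $\sqrt{\mathrm{SWAP}}$ in three dimensions with*

$$\omega_L\tau_{\rm gate}<4.07,\qquad 1-F=O(E_r/V). \tag{23}$$

*Proof.* The duration is $T_0+2t_1+O(\lambda)$, and $T_0+2t_1<4.07$. Section IV gives $g_T=e^{i\vartheta}g+O(\lambda)$ for some phase $\vartheta$. Result 1 gives $-ig_S=e^{i\vartheta}g+O(\lambda)$.

Two unit vectors at distance $d$ have an overlap with real part $1-d^2/2$. Both overlaps in Eq. (4) thus have real part $1-O(\lambda^2)$ once the common phase is removed. Hence $F=1-O(\lambda^2)$. ∎

By Eq. (14), no single-pass pulse of fixed shape achieves this scaling in the one-dimensional model, however well its envelopes are chosen.

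The computed duration is $4.02$, compared with $5.03$ for WNS. For their ${}^6$Li parameters this corresponds to $16.9\,\mu$s, with $\omega_\perp/2\pi\approx215$ kHz and $a_s\approx-3100\,a_0$. Such scattering lengths occur above the broad Feshbach resonance [15]. The required confinement is weaker than the condition $\varepsilon\ll1$ that the one-dimensional model presupposes.

Little further gain in speed is possible. Let

$$K=\int_0^{\pi/2}\frac{du}{\sqrt{2\sin u}}=1.8541.$$

**Result 3.** *Start and end in the idle lattice of Sec. IV, and fix a duration below $2K=3.708$. Every pulse obeying the limits (3) then has $F\le5/8+o(1)$, for any contact interaction.*

*Proof.* The classical displacement $u$ of an atom toward the center obeys $\ddot u=\ell\cos u-2s\sin2u$, starting from rest at $u=0$. It cannot become negative before making a positive excursion, because $\ddot u\ge0$ for $-\pi/2<u<0$. For $0\le u\le\pi/2$,

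$$-\Omega_1^2u\le\ddot u\le\cos u.$$

During the first excursion, the upper bound gives $\dot u^2\le2\sin u$ whenever $\dot u>0$. Reaching the center in this excursion therefore takes a time of at least $K$.

Suppose instead that the excursion returns to $u=0$ after a time $L$. Integrate $\ddot u+\Omega_1^2u\ge0$ against $\sin(\pi t/L)$ over the excursion. This gives $L\ge\pi/\Omega_1=1.314$. At the return, $\dot u\le0$, and at all times $\ddot u\le1+2s_1$. Until the time $K$, it follows that

$$u\le\tfrac12(1+2s_1)(K-1.314)^2<0.57.$$

In both cases the atoms stay a finite distance apart during the first half of the gate. The same holds for the target state evolved backward through the second half. By Sec. II B, both evolutions are noninteracting up to $o(1)$, and neither exchanges the atoms.

Their overlap at the midpoint is thus the same for singlet and triplet, up to $o(1)$. The operation $M$ is asymptotically proportional to the identity, and $F\le|3\pm i|^2/16+o(1)$. ∎

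## VI. Robustness to lattice-amplitude variations

Rescaling both axial depths by $1+\eta$ changes the collision momentum by the fraction $\eta/2$, to first order. For the delta potential, the entangling phase then shifts by $\eta/2$ in magnitude. At the magic point, it shifts by $\beta\eta^2/4$. For a 5% variation, these shifts are $25$ mrad and $1.3$ mrad.

This protection concerns the entangling phase only. A depth error still mistimes the recapture, and an error in $a_s/a_\perp$ still shifts the phase at first order.

The proof of Eq. (17) applies to any packet. The collision error at the magic point therefore remains $O(\lambda^2)$ for atoms in any fixed excited axial levels.

## VII. Repeated collisions

WNS found numerically that leakage from successive gates can interfere destructively [9]. Concatenating this effect, in the manner of dynamical decoupling [16], removes the error to any order.

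**Result 4.** *For every $N$ there is a sequence that obeys the limits (3), has a constant interaction and a duration $C_N/\omega_L$, and achieves $1-F=O(\lambda^N)$. This holds in the waveguide and in the one-dimensional model.*

*Proof.* Take step 2 alone, and switch both lattices off while $|q|<d$.

For $d=0$, start with $Z=1$ and $\dot Z=i\Omega_0$ in the left well. The real part of $Z$ is the response to a shift of the starting point, and the imaginary part is $\Omega_0\dot q$. At the collision this gives $Z=vT_1/2+i\Omega_0v$ and $\dot Z=-1/v$. Thus $\mathrm{Re}(\dot ZZ^*)=-T_1/2$, which changes sign on $0\le\rho\le0.26$.

By continuity, for a small fixed $d>0$ there is a $\rho$ at which this quantity vanishes. Time symmetry then ensures that the Gaussian is recaptured.

While the lattices are off, $\mathcal Wf$ solves the interacting problem exactly. Expanding $S$ and Eq. (6) therefore describes the pass to all orders in $\sqrt\lambda$. Every coefficient maps finite combinations of oscillator states to finite combinations.

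On mirror-symmetric states, the leading term is a phase times $e^{-i\vartheta\hat n}$, where $\hat n$ counts the axial quanta of both atoms. The angle $\vartheta$ is the same in both spin sectors. Waiting in the idle lattice increases $\vartheta$ at the rate $\Omega_0$ and preserves $g$ up to a phase and $O(\lambda^\infty)$.

Suppose that a block $B$ of passes and waits satisfies, in each spin sector,

$$Bg=e^{i\vartheta'}\big(g+\lambda^{j/2}e\big)+O(\lambda^{(j+1)/2}),$$

where $e$ contains only states with $1\le\hat n\le n$. A single pass has this form with $j=1$. Append a wait that makes the total angle $2\pi/(n+1)$ modulo $2\pi$, and repeat the block $n+1$ times. The error of order $\lambda^{j/2}$ is then multiplied by

$$\sum_{k=0}^{n}e^{-2\pi ik\hat n/(n+1)},$$

which annihilates $e$. The new block has the same form with $j+1$ in place of $j$. After $N-1$ such steps, the leakage probability is $O(\lambda^N)$. The number of passes $\mathcal N$ and the waiting times do not depend on $\lambda$ or on the coupling.

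The relative singlet–triplet phase is $\mathcal N[\varphi(p_0)+\pi]+O(\sqrt\lambda)$. It depends continuously on the coupling, and all estimates are uniform on compact ranges of the coupling. By the intermediate value theorem, a coupling near the one giving $\varphi(p_0)=-\pi+\pi/(2\mathcal N)$ makes this phase exactly $\pi/2$. Equation (4) then gives the claim. ∎

The constant $C_N$ grows rapidly with $N$. The single magic collision is the appropriate choice when speed matters most.

## VIII. Discussion

The error of the fast superlattice gate comes mainly from the energy dependence of the collision phase, which shaping the envelopes can reduce but cannot cancel. An attractive interaction at the magic energy cancels it at first order. Together with a three-step quench, this improves the infidelity from order $V^{-1/2}$ to $O(V^{-1})$. It also reduces the duration from $5.03/\omega_L$ to less than $4.07/\omega_L$, against a limit of $3.708/\omega_L$.

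These statements are asymptotic. We have not simulated the gate, and we do not certify a fidelity at $V=35E_r$, where $\lambda=0.34$ and higher orders can be significant. As an indication only, consider the envelopes of WNS with $\sigma=0.19$. Moving to the magic point lowers the leading collision term from $6.8\times10^{-3}$ to $2.2\times10^{-3}$, and the gain grows as $\sqrt V$. Result 1 holds for any single-pass envelope, so the magic collision can also be combined with smooth, numerically optimized pulses.

We have assumed sudden switching, harmonic transverse confinement and a zero-range interaction. Transverse anharmonicity and the effective range will shift the magic point, and anharmonicity can couple the relative motion to the transverse center of mass. Keeping $\varepsilon$ fixed also requires $\omega_\perp\propto V$, a cost that the one-dimensional model shares. These effects will determine the best operating depth in an experiment.

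## References

[1] P. Bojović *et al.*, *High-fidelity collisional quantum gates with fermionic atoms*, Nature (2026); arXiv:2506.14711.

[2] Y. Kiefer *et al.*, *Protected quantum gates using qubit doublons in dynamical optical lattices*, Nature **652**, 609 (2026).

[3] J. Singh, J. A. P. Reuter, T. Calarco, F. Motzoi, and R. Zeier, arXiv:2503.06768.

[4] J. A. P. Reuter, J. Singh, T. Calarco, F. Motzoi, and R. Zeier, arXiv:2512.03647.

[5] S. Bose and V. Korepin, arXiv:1106.2329.

[6] L. Banchi, E. Compagno, V. Korepin, and S. Bose, Quantum **1**, 36 (2017); arXiv:1412.3582.

[7] G. Forghieri and M. G. A. Paris, arXiv:2608.09301.

[8] J. Nemirovsky and Y. Sagi, Phys. Rev. Research **3**, 013113 (2021); arXiv:2008.09819.

[9] R. Weill, J. Nemirovsky, and Y. Sagi, *Fast collisional $\sqrt{\mathrm{SWAP}}$ gate for fermionic atoms in an optical superlattice*, arXiv:2512.22569.

[10] M. Olshanii, Phys. Rev. Lett. **81**, 938 (1998).

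[11] M. G. Moore, T. Bergeman, and M. Olshanii, *Scattering in tight atom waveguides*, arXiv:cond-mat/0402149.

[12] K. Jachymski, F. Meinert, H. Veksler, P. S. Julienne, and S. Fishman, arXiv:1703.08364.

[13] G. A. Hagedorn, Ann. Phys. (N.Y.) **269**, 77 (1998).

[14] B. Simon, Ann. Inst. Henri Poincaré A **38**, 295 (1983).

[15] G. Zürn *et al.*, Phys. Rev. Lett. **110**, 135301 (2013).

[16] K. Khodjasteh and D. A. Lidar, Phys. Rev. Lett. **95**, 180501 (2005).
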